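\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\bm n}
\newcommand{\x}{\bm x}
\newcommand{\y}{\bm y}
\newcommand{\ba}{\bm a}
\newcommand{\bk}{\bm k}
\newcommand{\bl}{\bm l}
\newcommand{\bv}{\bm v}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title[Lebesgue constants of a simplex]{A short proof of a corrected asymptotic formula
for the Lebesgue constants of a $d$-dimensional simplex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of an asymptotic formula for the Lebesgue constants
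of an anisotropically dilated simplex. A formula of this kind was stated by Kolomoitsev and
Liflyand. As printed in their preprint, it fails in every dimension $d\ge2$. We show that
its hypotheses, main term and remainder can all be kept if its arithmetic part is replaced
by the norm of a single polynomial. We also prove a corrected version written with the
kernels of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Summing a multiple Fourier series over the frequencies in a bounded set $W\subset\R^d$
amounts to convolution with the Dirichlet kernel
$$
\mathcal D_W(\x)=\sum_{\bk\in W\cap\Z^d}e^{i\bk\cdot\x},\qquad \x\in\T^d=(-\pi,\pi]^d .
$$
The norm of this operator on $C(\T^d)$, the Lebesgue constant of $W$, equals
$(2\pi)^{-d}\|\mathcal D_W\|$, where $\|f\|=\int_{\T^d}|f(\x)|\dd\x$; see the survey \cite{L}.
We drop the factor $(2\pi)^{-d}$ throughout. Our subject is the simplex
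$$
\Delta(\n)=\Big\{\bm\xi\in\R_+^d:\ \frac{\xi_1}{n_1}+\dots+\frac{\xi_d}{n_d}\le1\Big\},
\qquad D_{\n}=\mathcal D_{\Delta(\n)},
$$
whose parameters are real and may grow at unrelated rates.

\subsection{Specifics and history}

For $d=1$ we have the classical relation $\|D_n\|=\frac8\pi\log n+\OO(1)$.
Belinsky \cite{Be} found the order $\log^dn$ for the dilations of a fixed convex polyhedron.
Kolomoitsev and Lomako \cite{KL} obtained bounds that are uniform in the polyhedron,
among them the following.

\medskip
{\bf Theorem A.} {\it If $n_1,\dots,n_d>3$, then $\|D_{\n}\|\le C(d)\log n_1\cdots\log n_d$.}
\medskip

Asymptotic formulas depend on the arithmetic of the slopes. The early results of Daugavet
\cite{Daug} and Kuznetsova \cite{Ku} concern rhombi with an integer ratio of the diagonals.
Skopina \cite{S} treated rational slopes in any dimension. We quote her result, and the next
one, from the account in \cite{KLi}.

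\medskip
{\bf Theorem B.} {\it For a fixed vector $\bm\alpha$ with positive rational coordinates,}
$$
\|D_{n\bm\alpha}\|=\frac{2^{d+1}(d+1)}\pi\log^dn+\OO(\log^{d-1}n).
$$

Podkorytov \cite{P2} showed that an irrational slope can change the leading order term.
Nazarov and Podkorytov \cite{NP} isolated the quantity responsible for this.

\medskip
{\bf Theorem C.} {\it For a fixed triangle $W=\{(u,v):0\le u\le1,\ 0\le v\le\alpha u\}$,}
$$
\|\mathcal D_{nW}\|=\frac{24}\pi\log^2n
+2\pi\int_\T\Big|\sum_{0\le k\le n}\{\alpha k\}e^{ikx}\Big|\dd x+\OO(\log n\log\log n).
$$

The work closest to ours is that of Kolomoitsev and Liflyand \cite{KLi}; an analogue for
the planar rhombus is in \cite{KL2}. Put
\begin{equation}\label{Phi}
\Phi(\n)=\frac{2^{d+1}}\pi\Big(1+\sum_{j=1}^d\frac{\log n_1}{\log n_j}\Big)\prod_{j=1}^d\log n_j .
\end{equation}
Theorem 2.1 of \cite{KLi} asserts that, for $3<n_1\le\dots\le n_d$,
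\begin{equation}\label{printed}
\|D_{\n}\|=\Phi(\n)+\mathfrak A(\n)+\OO\Big(\log\log n_1\prod_{j=2}^d\log n_j\Big).
\end{equation}
The arithmetic part $\mathfrak A(\n)$ is a weighted multiple sum of norms of polynomials with
fractional parts as coefficients, and of their differences. It vanishes for
$\n=(m,\dots,m,N)$ when $m$ and $N/m$ are integers.

With that choice of $\mathfrak A$, formula \eqref{printed} is false for every $d\ge2$.
This is Corollary~\ref{cor} below, and Remark~\ref{check} gives an independent check for $d=2$.
All our references to \cite{KLi} are to the arXiv text; we have not been able to consult the
journal version.

\subsection{Goals and structure}

Since the printed statement cannot be proved, we repair it without restricting $\n$ and without
enlarging the remainder. The paper does three things.
\begin{enumerate}
\item It proves \eqref{printed} with $\mathfrak A(\n)$ replaced by a single norm
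(Theorem~\ref{main}).
\item It proves the corrected formula in the kernels used in \cite{KLi} (Theorem~\ref{second}).
\item It does both without using Theorems A--C or any result of \cite{KLi}.
\end{enumerate}
For $d=2$, Theorem~\ref{main} reads
\begin{align*}
\|D_{n_1,n_2}\|={}&\frac{16}\pi\log n_1\log n_2+\frac8\pi\log^2n_1\\
&+2\pi\int_\T\Big|\sum_{0\le k\le n_2}\Big\{n_1\Big(1-\frac k{n_2}\Big)\Big\}e^{ikx}\Big|\dd x
+\OO(\log\log n_1\log n_2).
\end{align*}
It differs from the planar formula in \cite{KLi} only in that $n_1$ and $n_2$ have changed places
under the integral sign.

This exchange is also what shortens the proof. In \cite{KLi} the sum along the \emph{longest}
axis of the simplex is replaced by an integral. What remains still depends on arithmetic, and
it is handled by a long recursion that ends with Theorem~B. We use the \emph{shortest} axis.
Then all the other sums can be replaced by integrals at once, by one integration by parts.
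We are left with the Fourier transform of the simplex, whose norm we compute directly.

Several ingredients are borrowed. The splitting in Lemma~\ref{split} is that of
\cite[Lemmas 3.1 and 3.5]{KLi}, and Theorem~C is its planar prototype. The recursion behind
Theorem~\ref{second} follows the plan of \cite[Lemma 3.6]{KLi}. For fixed polygons, the kernel
is compared with the Fourier transform in \cite{P2}. The integrals \eqref{perron} are of
Perron's type, familiar from counting lattice points in simplices. That the Fourier transform
of a simplex is a divided difference is the Hermite--Genocchi formula \cite{dB}; divided
differences were applied to $\ell_1$ kernels in \cite{BX}. Our proof of Theorem~A uses the
standard device of realizing a threshold function with integer weights of controlled size
\cite{MTT}.

Section 2 fixes the notation and states the results. Section 3 contains four lemmas, followed
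by the proofs of the theorems.

\section{Notations and main results}

\subsection{Basic notations and preliminary remarks}

Constants in $\lesssim$ and $\OO$ depend only on the dimension. The norm $\|\cdot\|$ is the
$L_1$ norm over the torus in all free variables. The integer and fractional parts of $u$ are
$[u]$ and $\{u\}$, and $\bm1^s=(1,\dots,1)\in\R^s$. From now on
$$
\n=(n_1,\dots,n_d)\in\R^d,\qquad 3<n_1\le\dots\le n_d,\qquad L_j=\log n_j,
$$
$$
\n'=(n_1,\dots,n_{d-1}),\qquad \n_2=(n_2,\dots,n_d),\qquad \n_2'=(n_2,\dots,n_{d-1}).
$$
For $\ba\in(3,\infty)^s$, not necessarily ordered, put $\Pi(\ba)=\prod_j\log a_j$.
We often use that $\Pi(\n)/L_j\le\Pi(\n_2)$ for every $j$, and that $\log L_1\ge\log\log3>0$.

For finitely many elements of a normed space,
\begin{equation}\label{min}
0\le\sum_j\|f_j\|-\Big\|\sum_jf_j\Big\|\le2\sum_{j<k}\min(\|f_j\|,\|f_k\|).
\end{equation}
Indeed, if $f_1$ has the largest norm, then $\|\sum_jf_j\|\ge\|f_1\|-\sum_{j>1}\|f_j\|$.

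\subsection{More notations and main results}

Let $\ba\in(3,\infty)^s$, $b>3$ and $\lambda(\bk)=1-\sum_jk_j/a_j$. With $\bk$ running over
$\Delta(\ba)\cap\Z^s$, define
$$
F_{\ba,b}(\x)=\sum_{\bk}\{b\lambda(\bk)\}e^{i\bk\cdot\x},\qquad
S_{\ba,b}(\x,t)=\sum_{\bk}e^{i\bk\cdot\x}\int_0^{b\lambda(\bk)}e^{i\xi t}\dd\xi .
$$
These are the kernels of \cite{KLi}. On polynomials with spectrum in $\Delta(\ba)$, let
$$
\tau_hf(\x)=e^{ih}f(x_1-h/a_1,\dots,x_s-h/a_s),\qquad h\in\R .
$$
This operator multiplies the coefficient at $\bk$ by $e^{ih\lambda(\bk)}$. The $\tau_h$ form a
group of isometries, and
\begin{equation}\label{Stau}
S_{\ba,b}(\cdot,t)=\frac{(\tau_{bt}-1)D_{\ba}}{it}.
\end{equation}
We allow $s=0$. Then $D_{\ba}$, $\Pi(\ba)$ and $\lambda$ equal $1$, and the norm is the modulus.

\begin{theorem}\label{main}
For all $d\ge1$ and all real $3<n_1\le\dots\le n_d$,
\begin{equation}\label{mainfor}
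\|D_{\n}\|=\Phi(\n)+2\pi\|F_{\n_2,n_1}\|+\OO\big(\Pi(\n_2)\log\log n_1\big).
\end{equation}
\end{theorem}

The middle term need not be small when the ratios $n_j/n_1$ are integers. The next form is the
direct counterpart of the statement in \cite{KLi}. For $d\ge2$ put
\begin{align*}
\mathfrak G(\n)=2\pi\bigg(&\|F_{\n',n_d}\|-\|F_{\n',n_1}\|\\
&+\sum_{1\le|\mu|\le n_d/n_1}
\frac{\|(\tau_{2\pi\mu n_1}-1)F_{\n_2',n_1}\|-2\|F_{\n_2',n_1}\|}{|\mu|}\bigg),
\end{align*}
and let $\n^*=(n_1,n_2^2/n_1,\dots,n_d^2/n_1)$.

\begin{theorem}\label{second}
For all $d\ge2$ and all real $3<n_1\le\dots\le n_d$,
\begin{equation}\label{secondfor}
\begin{split}
\|D_{\n}\|=\Phi(\n^*)
&+\sum_{k=2}^d\ \sum_{A\subset\{k+1,\dots,d\}}
\mathfrak G\big(n_1\bm1^{d-k-|A|},n_1,\dots,n_k\big)\prod_{j\in A}\Big(4\log\frac{n_j}{n_1}\Big)\\
&+\OO\big(\Pi(\n_2)\log\log n_1\big).
\end{split}
\end{equation}
\end{theorem}

\begin{remark}\rm
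The main term in \cite{KLi} is $\Phi(\n)$ rather than $\Phi(\n^*)$. The discrepancy arises in
the evaluation of $J_2$ in the proof of Lemma 3.6 there, where a two-sided harmonic sum yields
$2\log(n_d/n_1)$ in place of the $4\log(n_d/n_1)$ of \eqref{rec} below. Formula
\eqref{secondfor} also has different weights, and its differences have step $2\pi\mu n_1$ rather
than a step $n_1(t+2\pi\mu)$ averaged over $t$.
\end{remark}

\begin{corollary}\label{cor}
Let $d\ge2$ and $\n=(m,\dots,m,N)$, where $m>3$ and $N/m\ge1$ are integers. Then
$$
\|D_{\n}\|=\Phi(\n)+\frac{2^{d+1}d}\pi\log\frac Nm\,\log^{d-1}m
+\OO\big(\log N\log^{d-2}m\,\log\log m\big).
$$
In particular, the printed formula \eqref{printed} fails for $N=m^2$, $m\to\infty$.
\end{corollary}

\begin{remark}\label{check}\rm
For $d=2$ the failure can be seen directly. If $m$ and $\kappa\ge2$ are integers, then
$$
D_{m,\kappa m}(x,y)=\frac{e^{i(\kappa m+1)y}D_m(x-\kappa y)-D_m(x)}{e^{iy}-1}.
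$$
The norm of the numerator in $x$ is at least $2\|D_m\|-2g(\kappa y)$, where
$g(u)=\int_\T\min(|D_m(x-u)|,|D_m(x)|)\dd x$. The function $g$ is periodic, and
$\int_\T g\lesssim1$ because $|D_m(x)|\le\pi/|x|$ on $\T$. Integration over
$\pi/\kappa\le|y|\le\pi$ gives
$$
\|D_{m,\kappa m}\|\ge4\|D_m\|\log\kappa-\OO(\log\kappa).
$$
For $\kappa=m^2$ the right-hand side is $\frac{64}\pi\log^2m-\OO(\log m)$, whereas
\eqref{printed} gives $(\frac{56}\pi+o(1))\log^2m$.
\end{remark}

\section{Auxiliary results and proofs}

We begin with Theorem~A. A citation of \cite{KL} would do, but a short proof is available.

\begin{lemma}\label{upper}
For $\ba\in(3,\infty)^s$ we have $\|D_{\ba}\|\lesssim\Pi(\ba)$.
\end{lemma}

\begin{proof}
The case $s\le1$ is classical. Let $s\ge2$. By symmetry we may assume that $a_s$ is the largest
coordinate. Put $M=[a_s]$ and $B=[-2M,2M]^s\cap\Z^s$. For a polynomial $P$ with spectrum in $B$
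and an open or closed half-space $H$, let $P_H$ be the part of $P$ with frequencies in $H$.
We claim that
\begin{equation}\label{half}
\|P_H\|\lesssim\|P\|\log M .
\end{equation}

We may assume that $B\cap H$ and $B\setminus H$ are nonempty. The lattice polytope
$K=\operatorname{conv}\{\bk-\bl:\bk\in B\cap H,\ \bl\in B\setminus H\}$ does not contain $0$.
It has nonempty interior, since otherwise a nonzero linear form would take at most two values
on $B$. Hence some facet of $K$ has a normal $\bv$ with $\bv\cdot\bm\xi>0$ on $K$. By Cramer's
rule we can take $\bv\in\Z^s$ with $|\bv|\lesssim M^{s-1}$. Thus
$B\cap H=\{\bk\in B:\bv\cdot\bk\in I\}$ for a set $I$ of $\OO(M^s)$ consecutive integers, and
$$
P_H(\x)=\frac1{2\pi}\int_\T P(\x+u\bv)\sum_{m\in I}e^{-imu}\dd u .
$$
The one-dimensional estimate now gives \eqref{half}.

Let $V$ be the de la Vall\'ee Poussin kernel, whose coefficients are $1$ for $|k|\le M$ and $0$
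for $|k|\ge2M$; its norm is bounded. Put $\ba'=(a_1,\dots,a_{s-1})$ and
$P(\x)=D_{\ba'}(x_1,\dots,x_{s-1})V(x_s)$. On the spectrum of $P$, the inequality
$\lambda(\bk)<0$ implies $k_s\ge0$. Therefore $D_{\ba}=P_{\{k_s\ge0\}}-P_{\{\lambda<0\}}$.
By \eqref{half}, $\|D_{\ba}\|\lesssim\|D_{\ba'}\|\log a_s$, and induction completes the proof.
\end{proof}

The second lemma replaces one sum by an integral and records the price.

\begin{lemma}\label{split}
Let $\ba\in(3,\infty)^s$ and $b>3$. For $0<|t|\le\pi$,
\begin{gather}
D_{\ba,b}(\cdot,t)=S_{\ba,b}(\cdot,t)-\tau_{bt}F_{\ba,b}+R_t,\qquad
\|R_t\|\lesssim\Pi(\ba),\label{DSF}\\
\|S_{\ba,b}(\cdot,t)\|\lesssim\Pi(\ba)/|t|,\qquad \|F_{\ba,b}\|\lesssim\Pi(\ba)\log b.\label{SF}
\end{gather}
Moreover,
\begin{equation}\label{add}
\|D_{\ba,b}\|=\|S_{\ba,b}\|+2\pi\|F_{\ba,b}\|+\OO\big(\Pi(\ba)\log\log b\big).
\end{equation}
\end{lemma}

\begin{proof}
Put
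$$
c(t)=\frac1{it}-\frac1{e^{it}-1},\qquad \varphi_t(u)=u+\frac{e^{i(1-u)t}}{e^{it}-1}-\frac1{it}.
$$
For $\Lambda\ge0$, the formula for a geometric sum gives
\begin{equation}\label{geom}
\sum_{0\le k\le\Lambda}e^{ikt}=\int_0^\Lambda e^{i\xi t}\dd\xi-\{\Lambda\}e^{i\Lambda t}
+\varphi_t(\{\Lambda\})e^{i\Lambda t}+c(t).
\end{equation}
Here $|c(t)|\lesssim1$, $\varphi_t(0)=\varphi_t(1)=1-c(t)$ and $|\varphi_t'|\le1+\pi/2$.
So $\varphi_t(\{u\})$ is a periodic Lipschitz function. By Parseval's identity and the
Cauchy--Schwarz inequality, $\varphi_t(\{u\})=\sum_\nu\gamma_\nu e^{2\pi i\nu u}$ with
$\sum_\nu|\gamma_\nu|\lesssim1$ uniformly in $t$. Take $\Lambda=b\lambda(\bk)$ in \eqref{geom},
multiply by $e^{i\bk\cdot\x}$ and sum over $\bk$. We obtain the identity in \eqref{DSF} with
$$
R_t=c(t)D_{\ba}+\sum_\nu\gamma_\nu\,\tau_{b(t+2\pi\nu)}D_{\ba}.
$$
Lemma~\ref{upper} bounds $R_t$ and, through \eqref{Stau}, also $S_{\ba,b}(\cdot,t)$.
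Integrating \eqref{DSF} over $1\le t\le\pi$ gives
$\|F_{\ba,b}\|\lesssim\|D_{\ba,b}\|+\Pi(\ba)\lesssim\Pi(\ba)\log b$.

Finally, apply \eqref{min} to \eqref{DSF} for each fixed $t$, and integrate in $t$.
This yields \eqref{add}, because
\begin{equation}\label{loglog}
\int_\T\min(1/|t|,\log b)\dd t\lesssim\log\log b.\qedhere
\end{equation}
\end{proof}

The next lemma is the step in which the choice of the shortest axis matters. Write
$$
S(\x)=S_{\n_2,n_1}(x_2,\dots,x_d,x_1),\qquad
J(\x)=\int_{\Delta(\n)}e^{i\bm\xi\cdot\x}\dd\bm\xi .
$$

\begin{lemma}\label{compare}
We have $\|S-J\|\lesssim\Pi(\n_2)$.
\end{lemma}

\begin{proof}
Let $z=t-i$ run over the line $\Gamma=\R-i$. Put $\theta_j=x_j-z/n_j$, so that
$\operatorname{Im}\theta_j=1/n_j$, and
$$
p_j=\sum_{k\ge0}e^{ik\theta_j}=\frac1{1-e^{i\theta_j}},\qquad
q_j=\int_0^\infty e^{i\xi\theta_j}\dd\xi=\frac i{\theta_j}.
$$
By residues, for every real $\lambda$,
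$$
\frac1{2\pi i}\int_\Gamma e^{i\lambda z}q_1\frac{\dd z}z
=\int_0^{n_1\max(\lambda,0)}e^{i\xi x_1}\dd\xi .
$$
Take $\lambda=1-\sum_{j\ge2}\xi_j/n_j$ and multiply by $\prod_{j\ge2}e^{i\xi_jx_j}$. Then sum over
$\Z_+^{d-1}$ or integrate over $\R_+^{d-1}$. Everything converges absolutely, and
\begin{equation}\label{perron}
S=\frac1{2\pi i}\int_\Gamma e^{iz}q_1p_2\cdots p_d\frac{\dd z}z,\qquad
J=\frac1{2\pi i}\int_\Gamma e^{iz}q_1q_2\cdots q_d\frac{\dd z}z .
\end{equation}
Let $G=q_1(p_2\cdots p_d-q_2\cdots q_d)$, and write $\partial$ for the derivative in $z$.
One integration by parts gives $S-J=\frac1{2\pi}\int_\Gamma e^{iz}\partial(G/z)\dd z$. Hence
\begin{equation}\label{parts}
\|S-J\|\lesssim\int_\R\Big(\frac{\|G\|}{|z|^2}+\frac{\|\partial G\|}{|z|}\Big)\dd t ,
\end{equation}
where the norms are taken in $\x$.

The norm of a product of functions of separate variables is the product of their norms.
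For real $u$ with $|u|\le\pi$ we have $|1-e^{i(u+i/n_j)}|\gtrsim|u|+1/n_j$. Also
$|\partial p_j|\le|p_j|^2/n_j$ and $|\partial q_j|=|q_j|^2/n_j$. Therefore, for all $t$,
\begin{equation}\label{pq}
\|p_j\|+\|q_j\|\lesssim L_j,\qquad \|\partial p_j\|+\|\partial q_j\|\lesssim1 .
\end{equation}

Suppose that $|t|\le n_1$. Since $n_1\le n_j$, we have $|\theta_j|\le\pi+2<2\pi$ for
\emph{every} $j$. The function $(1-e^{i\theta})^{-1}-i/\theta$ is holomorphic for
$|\theta|<2\pi$, so $\|p_j-q_j\|\lesssim1$ and $\|\partial(p_j-q_j)\|\lesssim1/n_j$. Now write
$$
G=\sum_{j=2}^dq_1p_2\cdots p_{j-1}(p_j-q_j)q_{j+1}\cdots q_d .
$$
Each term lacks one logarithm, and differentiating any factor divides its bound by at least
$L_1$. Thus
$$
\|G\|\lesssim\Pi(\n_2),\qquad \|\partial G\|\lesssim\Pi(\n_2)/L_1\qquad(|t|\le n_1).
$$

Suppose that $|t|>n_1$. Then $\|q_1\|\lesssim L_1n_1/|t|$ and $\|\partial q_1\|\lesssim n_1/|t|$.
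This follows from \eqref{pq} if $|t|\le2\pi n_1$, and from $|q_1|\le2n_1/|t|$ otherwise. Thus
$$
\|G\|\lesssim\Pi(\n)\,n_1/|t|,\qquad \|\partial G\|\lesssim\Pi(\n_2)\,n_1/|t|\qquad(|t|>n_1).
$$
Each of the two ranges contributes $\OO(\Pi(\n_2))$ to \eqref{parts}.
\end{proof}

It remains to find the norm of $J$. It is governed by the two closest of the points
$0,n_1x_1,\dots,n_dx_d$.

\begin{lemma}\label{cont}
We have $\|J\|=\Phi(\n)+\OO(\Pi(\n_2))$.
\end{lemma}

\begin{proof}
Put $y_0=0$, $y_j=n_jx_j$ and $Q=\prod_{j=1}^d[-\pi n_j,\pi n_j]$. By \eqref{perron},
$\|J\|=\int_Q|E|\dd\y$, where, for distinct $y_j$,
$$
E=\frac1{2\pi i}\int_\Gamma\frac{e^{iz}\dd z}{(z-y_0)\cdots(z-y_d)}=\sum_{j=0}^de^{iy_j}w_j,
\qquad w_j=\prod_{k\ne j}\frac1{y_j-y_k}.
$$
With all indices running from $0$ to $d$, define
$$
r_{jk}=1+|y_j-y_k|,\qquad W_j=\prod_{k\ne j}\frac1{r_{jk}},\qquad
\EE=\sum_jW_j\sum_{k\ne l}\min\Big(\frac{r_{jk}}{r_{jl}},\frac{r_{jl}}{r_{jk}}\Big).
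$$
Since $r_{jj}=1$, we have in particular $W_j/r_{jk}\le\EE$ for $k\ne j$.

Replace $\Gamma$ by the boundary of the union of the unit discs centred at the points $y_k$.
On an arc with centre $y_j$ we have $|z-y_k|\ge\max(1,|y_j-y_k|-1)\ge r_{jk}/3$. Hence
\begin{equation}\label{EW}
|E|\lesssim\sum_jW_j .
\end{equation}

1) \emph{The integral of $\EE$ is negligible.}
To integrate $W_j$ over $Q$, integrate first in the variables $y_k$ with $k\ne j$ and then,
if $j\ne0$, in $y_j$. Each of the $d$ integrations involves a single factor $1/r$, and the one in
$y_m$ contributes $\OO(L_m)$. For a term of $\EE$, one of them contributes only $\OO(1)$.
Indeed, if one of the indices $k,l$, say $l$, differs from $0$ and $j$, start with $y_l$ and use
$$
\int_1^\infty\min\Big(\frac r\rho,\frac\rho r\Big)\frac{\dd r}r\le2\qquad(\rho\ge1).
$$
Otherwise $\{k,l\}=\{0,j\}$, and the last integration is that of $r_{j0}^{-2}$. Consequently
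$\int_Q\EE\lesssim\Pi(\n_2)$.

2) \emph{Only the closest pair matters.}
For $\alpha<\beta$, let $Q_{\alpha\beta}$ be the part of $Q$ where $|y_\alpha-y_\beta|$ is smaller
than the distance in any other pair. These sets partition $Q$ up to a null set.
On $Q_{\alpha\beta}$, for $k\ne\alpha,\beta$,
$$
\frac12\le\frac{r_{k\alpha}}{r_{k\beta}}\le2,\qquad
\Big|\frac{r_{k\alpha}}{r_{k\beta}}-1\Big|\le\frac{2r_{\alpha\beta}}{r_{\alpha k}}\le2 .
$$
The first estimate gives $W_k\le2\EE$. The second gives
$W_\beta=W_\alpha\prod_{k\ne\alpha,\beta}r_{k\alpha}/r_{k\beta}=W_\alpha+\OO(\EE)$.
We claim that on $Q_{\alpha\beta}$
\begin{equation}\label{point}
W_\alpha=\frac12\sum_jW_j+\OO(\EE),\qquad
|E|=|e^{iy_\beta}-e^{iy_\alpha}|\,W_\alpha+\OO(\EE).
\end{equation}
The first relation has just been proved. If $|y_\alpha-y_\beta|<1$, then also
$W_\alpha,W_\beta\le2\EE$, and the second follows from \eqref{EW}. If $|y_\alpha-y_\beta|\ge1$,
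then for every $j$
$$
|w_j|=W_j\prod_{k\ne j}\Big(1+\frac1{|y_j-y_k|}\Big)=W_j+\OO(\EE).
$$
Moreover, $w_\alpha$ and $w_\beta$ have opposite signs, since no $y_k$ lies between $y_\alpha$ and
$y_\beta$. This proves \eqref{point}.

3) \emph{Averaging the oscillation.}
Fix all variables except $y_\beta$; note that $\beta\ne0$. The corresponding section of
$Q_{\alpha\beta}$ is an intersection of intervals and half-lines, hence an interval.
The only factor of $W_\alpha$ that depends on $y_\beta$ is $1/r_{\alpha\beta}$, which is at most $1$
and has total variation $2$. The function $|e^{iu}-1|-4/\pi$ has mean zero, so its primitive is
bounded. Integration by parts shows that the integral of
$(|e^{iy_\beta}-e^{iy_\alpha}|-4/\pi)/r_{\alpha\beta}$ over the section is $\OO(1)$.
As in 1), the other variables contribute $\OO(\Pi(\n)/L_\beta)$. So we may replace
$|e^{iy_\beta}-e^{iy_\alpha}|$ by $4/\pi$ when integrating \eqref{point}. Summing over the pairs,
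we get
\begin{equation}\label{sumW}
\|J\|=\frac2\pi\sum_{j=0}^d\int_QW_j\dd\y+\OO(\Pi(\n_2)).
\end{equation}

4) \emph{The integrals of $W_j$.}
Clearly $\int_QW_0=2^d\Pi(\n)+\OO(\Pi(\n_2))$. For $j\ge1$,
$$
\int_QW_j\dd\y=\int_{-\pi n_j}^{\pi n_j}\frac{U(y_j)}{1+|y_j|}\dd y_j,\qquad
U(y)=\prod_{k\ne0,j}\int_{-\pi n_k}^{\pi n_k}\frac{\dd y_k}{1+|y-y_k|}.
$$
If $|y|\le n_1$, then $U(y)=\prod_{k\ne0,j}(2L_k+\OO(1))$. If $n_1<|y|\le\pi n_j$, then
$U(y)\lesssim\Pi(\n_2)\,n_1/|y|$. This is clear for $|y|\le2\pi n_1$. For larger $|y|$ we must have
$j\ne1$, and the factor with $k=1$ is $\OO(n_1/|y|)$. Therefore
$$
\int_QW_j\dd\y=2^d\,\frac{L_1}{L_j}\,\Pi(\n)+\OO(\Pi(\n_2)).
$$
Substitution into \eqref{sumW} gives \eqref{Phi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Permuting the coordinates does not change the norm, so $\|D_{\n}\|=\|D_{\n_2,n_1}\|$.
Apply \eqref{add} with $\ba=\n_2$ and $b=n_1$. By Lemmas~\ref{compare} and~\ref{cont},
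$\|S_{\n_2,n_1}\|=\Phi(\n)+\OO(\Pi(\n_2))$.
\end{proof}

The main theorem is proved. The rest of the paper is needed only to put it into the form used
in \cite{KLi}.

\begin{proof}[Proof of Theorem~\ref{second}]
Write $\varepsilon=\Pi(\n_2)\log L_1$. We first show that
\begin{equation}\label{rec}
\|D_{\n}\|=\|D_{n_1,\n'}\|+4\log\frac{n_d}{n_1}\,\|D_{\n'}\|+\mathfrak G(\n)+\OO(\varepsilon).
\end{equation}
Apply \eqref{add} with $\ba=\n'$, once for $b=n_d$ and once for $b=n_1$, and subtract.
Both remainders are $\OO(\varepsilon)$, since $\log L_d/L_d\lesssim\log L_1/L_1$. By \eqref{Stau},
\begin{gather*}
\|D_{\n}\|-\|D_{n_1,\n'}\|=2\pi\big(\|F_{\n',n_d}\|-\|F_{\n',n_1}\|\big)+T+\OO(\varepsilon),\\
T=\int_{\pi n_1\le|h|\le\pi n_d}\|(\tau_h-1)D_{\n'}\|\frac{\dd h}{|h|}.
\end{gather*}

Until \eqref{rec} is proved, let $D,S,F$ denote the kernels of Lemma~\ref{split} for $\ba=\n_2'$
and $b=n_1$. Thus $D$ is $D_{\n'}$ with its first variable, now called $t$, moved to the end.
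For fixed $t\in\T$, every $h$ has a unique representation $h=n_1(t-u+2\pi\mu)$ with $u\in\T$ and
$\mu\in\Z$. By periodicity, the section of $(\tau_h-1)D_{\n'}$ at $t$ is
$\tau_hD(\cdot,u)-D(\cdot,t)$. Put
$$
I_\mu=\int_{\T^2}\|\tau_hD(\cdot,u)-D(\cdot,t)\|\dd u\dd t\le4\pi\|D_{\n'}\|\lesssim\varepsilon .
$$
For $|\mu|\ge2$, the measure $\dd h/|h|$ becomes $(\frac1{2\pi|\mu|}+\OO(\mu^{-2}))\dd u$.
The range of $h$ in $T$ and the range $2\le|\mu|\le n_d/n_1$ differ only where $|h|/n_1$ or
$|h|/n_d$ lies in $[\pi,4\pi]$. That set contributes $\OO(\|D_{\n'}\|)$. Hence
\begin{equation}\label{T}
T=\sum_{1\le|\mu|\le n_d/n_1}\frac{I_\mu}{2\pi|\mu|}+\OO(\varepsilon).
\end{equation}

Since $h+n_1u=n_1t+2\pi\mu n_1$, identity \eqref{DSF} gives, up to a term of norm $\OO(\Pi(\n_2'))$,
$$
\tau_hD(\cdot,u)-D(\cdot,t)=\tau_hS(\cdot,u)-S(\cdot,t)-\tau_{n_1t}(\tau_{2\pi\mu n_1}-1)F .
$$
By \eqref{SF}, the three terms on the right have norms at most $\OO(\Pi(\n_2'))$ times $1/|u|$,
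$1/|t|$ and $L_1$, respectively. The function $\min(1/|u|,1/|t|)$ is integrable on $\T^2$.
So \eqref{min} and \eqref{loglog}, followed by \eqref{add}, give
\begin{align*}
I_\mu&=4\pi\|S\|+4\pi^2\|(\tau_{2\pi\mu n_1}-1)F\|+\OO(\varepsilon/L_d)\\
&=4\pi\|D_{\n'}\|+4\pi^2\big(\|(\tau_{2\pi\mu n_1}-1)F\|-2\|F\|\big)+\OO(\varepsilon/L_d).
\end{align*}
Insert this into \eqref{T}. As $\sum_{1\le|\mu|\le n_d/n_1}1/|\mu|=2\log(n_d/n_1)+\OO(1)$,
we obtain \eqref{rec}.

Now use \eqref{rec} to eliminate $n_d,n_{d-1},\dots,n_2$ in turn. Each $n_j$ is either replaced by
$n_1$, or deleted at the cost of the factor $4\log(n_j/n_1)$. Let $A$ be the set of indices deleted
so far. The terms $\mathfrak G$ add up to the double sum in \eqref{secondfor}, and each remainder,
multiplied by its weight, is $\OO(\varepsilon)$. What is left is
$$
\sum_{A\subset\{2,\dots,d\}}\|D_{n_1\bm1^{d-|A|}}\|\prod_{j\in A}\Big(4\log\frac{n_j}{n_1}\Big).
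$$
Since $F_{n_1\bm1^s,n_1}=\{n_1\}D_{n_1\bm1^s}$, Theorem~\ref{main} and Lemma~\ref{upper} allow us to
replace each norm here by $\Phi(n_1\bm1^{d-|A|})$, with a total error $\OO(\varepsilon)$.
Finally, $\Phi(\n)$ is an affine function of $L_d$ with slope $2\Phi(\n')$, so
\begin{equation}\label{Phirec}
\Phi(\n)=\Phi(n_1,\n')+2\log\frac{n_d}{n_1}\,\Phi(\n').
\end{equation}
Apply \eqref{Phirec} repeatedly to $\n^*$, for which $2\log(n_j^*/n_1)=4\log(n_j/n_1)$.
It shows that the resulting sum equals $\Phi(\n^*)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Every kernel $F_{\ba,b}$ in \eqref{secondfor} has $\ba=m\bm1^s$ and $b\in\{m,N\}$. Then
$b\lambda(\bk)$ is an integer, and the kernel vanishes. The same is true of the kernels that make up
$\mathfrak A(\n)$. By \eqref{Phirec},
$$
\Phi(\n^*)-\Phi(\n)=2\log\frac Nm\,\Phi(m\bm1^{d-1})
=\frac{2^{d+1}d}\pi\log\frac Nm\,\log^{d-1}m .\qedhere
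$$
\end{proof}

\end{document}
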